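\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Estimating Sparse Precision Matrices: Optimal Rates in All Regimes and the Role of the Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the estimation of a Gaussian precision matrix whose columns lie in an $\ell_q$ ball, $0\le q<1$, under the matrix $\ell_w$ norms. For bounded condition number, the minimax rate is determined for every sample size, dimension, radius and $1\le w\le\infty$. It is attained by a single multiscale estimator, and it depends polynomially on $w$ once the effective sparsity exceeds $\sqrt p$.

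The condition number $\kappa$ is then allowed to grow. Let $\rho$ be the normalized radius and let $p\ge n^\beta$ with $\beta>1$. When it tends to zero, the rate of Cai, Liu and Zhou remains valid for all $w$ if and only if $\rho\kappa^q(\log p/n)^{1-q/2}$ is bounded. Beyond this threshold a slower rate takes over. For $\beta>2$ it is identified up to constants under the $\ell_1$ and $\ell_\infty$ norms, and up to a logarithmic factor under the other norms.
\end{abstract}

\section{Introduction}

The precision matrix of a Gaussian vector encodes its conditional independence graph. In high dimensions it is usually estimated under a sparsity assumption, for example by neighborhood selection (Meinshausen and B\"uhlmann, 2006), penalized likelihood (Yuan and Lin, 2007) or constrained $\ell_1$ minimization (Cai, Liu and Luo, 2011). The benchmark for these methods is the minimax theorem of Cai, Liu and Zhou (2016). It is confined to dimensions polynomially larger than the sample size, to very sparse matrices, and to bounded condition numbers. Our goals are to remove the first two restrictions and to find out how far the third can be relaxed.

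Let $X_1,\dots,X_n$ be independent $N_p(0,\Sigma)$ vectors, $p\ge2$, and let $\Omega=(\omega_{ij})=\Sigma^{-1}$. (An unknown mean costs one observation.) Write $\|A\|_w=\sup_{|x|_w\le1}|Ax|_w$. For $0\le q<1$, with $0^0=0$, consider the parameter space of Cai, Liu and Zhou,
\[
\G=\Big\{\Omega\succ0:\ \max_j\sum_i|\omega_{ij}|^q\le c_{n,p},\ \ \|\Omega\|_1\le M,\ \ \frac{\lambda_{\max}(\Omega)}{\lambda_{\min}(\Omega)}\le\kappa\Big\},
\]
and put
\[
\RR_w=\inf_{\hat\Omega}\sup_{\Omega\in\G}\E\|\hat\Omega-\Omega\|_w^2,\qquad \rho=\frac{c_{n,p}}{M^q},\qquad \epsilon=\sqrt{\frac{\log p}{n}}.
\]
We assume $\rho\ge2$. For $q=0$ this excludes only classes of diagonal matrices. For $q>0$ it loses nothing: if $\rho<2$, then $\G$ lies between the classes with parameters $(c_{n,p},(c_{n,p}/2)^{1/q})$ and $(2c_{n,p},c_{n,p}^{1/q})$, and both have $\rho=2$.

In this notation, the rate of Cai, Liu and Zhou is
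\begin{equation}\label{clz}
\RR_w\asymp M^2\rho^2\epsilon^{2-2q}.
\end{equation}
It is obtained for fixed $\kappa$, $p\gtrsim n^\beta$ with $\beta>1$, $\log p=O(n^{1/3})$ and $\rho\epsilon^{1-q}=o(1/\log p)$. Our first theorem needs none of the last three conditions. Define, with $1/0=\infty$,
\[
k=\min\{\rho n^{q/2},\sqrt n,\,p\},\qquad \theta=1-\Big|1-\frac2w\Big|,\qquad L=\log\Big(e+\frac p{k^2}\Big)+\min\Big\{\frac1\theta,\ \log\frac{ep}k\Big\}.
\]

\begin{theorem}\label{main1}
Fix $0\le q<1$ and $\kappa>1$. For all $n\ge1$, $p\ge2$, $M>0$, $\rho\ge2$ and $1\le w\le\infty$,
\[
\RR_w\asymp M^2\phi_w^2,\qquad \phi_w=\min\Big\{1,\ \frac{k\,L^{(1-q)/2}}{\sqrt n}\Big\}\,\min\Big\{1,\ \frac{\sqrt p}{k}\Big\}^{\theta}.
\]
The constants depend only on $q$ and $\kappa$.
\end{theorem}

If $p\ge n^\beta$ with $\beta>1$, then $L\asymp\log p$ and $\phi_w\asymp\min\{1,\rho\epsilon^{1-q}\}$, which contains \eqref{clz}. In general the rate depends on $w$. The logarithm is $\log(ep/k)$ for $w\in\{1,\infty\}$ and $\log(e+p/k^2)$ for fixed $1<w<\infty$. In the latter case $\phi_w\asymp k^{1-\theta}p^{\theta/2}/\sqrt n$ when $k\ge\sqrt p$.

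The second theorem treats $\kappa$ as a parameter. Let
\begin{equation}\label{psi}
\Lambda=\rho\kappa^q\epsilon^{2-q},\qquad z=\epsilon\max\{1,\Lambda\}^{1/(2-q)},\qquad \psi=\min\{1,\rho z^{1-q}\}.
\end{equation}

\begin{theorem}\label{main2}
Fix $0\le q<1$ and $\beta>1$. Let $p\ge n^\beta$, $\rho\ge2$ and $\kappa\ge2$. The following statements hold with constants depending only on $q$ and $\beta$.
\begin{enumerate}
\item[(i)] $\RR_w\lesssim M^2\psi^2$ for all $w$. If $\Lambda\le1$, then $\RR_w\asymp M^2\psi^2$ for all $w$.
\item[(ii)] Along any sequence of parameters with $\rho\epsilon^{1-q}\to0$, the rate \eqref{clz} holds for all $w$ if and only if $\Lambda=O(1)$.
\item[(iii)] If $\beta>2$, then $\RR_1=\RR_\infty\asymp M^2\psi^2$, and $\RR_w\gtrsim M^2\psi^2/(\log p)^{2-2q}$ for all $w$.
\end{enumerate}
\end{theorem}

For $q=0$ the condition number drops out. For $q>0$ and bounded $\rho$, it may grow like $(n/\log p)^{1/q-1/2}$ at no cost, but no faster. When $\beta>2$, consistent estimation under the $\ell_1$ norm then becomes impossible once $\kappa$ reaches the order $(n/\log p)^{2/q-1}$.

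Several earlier results are close to ours. Sun and Zhang (2013) and Ren et al.\ (2015) attained the rate in \eqref{clz} without a bound on $\|\Omega\|_1$, under spectral conditions that keep $\max_i\sigma_{ii}\omega_{ii}$ bounded. Sun and Zhang also allowed penalty levels below the universal one. Ren et al.\ showed that undetectable regression coefficients limit the accuracy of a single entry, and our second lower bound builds on this mechanism. Our first lower bound adapts the two-directional prior of Cai and Zhou (2012). In covariance estimation, logarithms of the form $\log(p/k)$ appear in Rigollet and Tsybakov (2012), and Deshpande and Montanari (2016) obtained $\log(p/k^2)$ by thresholding in the spiked model. For exactly sparse graphs, Misra, Vuffray and Lokhov (2020) showed that the condition number does not affect the sample complexity of graph recovery; see also Kelner et al.\ (2020). Theorem \ref{main2} shows that approximate sparsity behaves differently.

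Section \ref{method} introduces two estimators, and Section \ref{upper} states their risk bounds. Section \ref{lower} establishes the lower bounds and deduces Theorems \ref{main1} and \ref{main2}. Section \ref{disc} discusses what remains open. The upper bounds are proved in Section \ref{proofs}.

\section{Methodology}\label{method}

We begin with notation. By scaling we take $M=1$ from now on, so that $c_{n,p}=\rho$. Doubling $n$ changes $\phi_w$ and $\psi$ by bounded factors, so we describe the estimators for two independent samples of size $n$. The first has sample covariance matrix $S=(s_{ij})=n^{-1}\sum_tX_tX_t^T$. Scalar functions act on matrices entrywise, $\circ$ is the entrywise product, and $|x|_0$ is the number of nonzero entries of $x$. For symmetric $A$, the Riesz--Thorin theorem gives
\begin{equation}\label{RT}
\|A\|_2\le\|A\|_w\le\|A\|_1^{1-\theta}\|A\|_2^\theta\le\|A\|_1.
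\end{equation}
We also use repeatedly that $\sum_i|x_i|^q\le\rho$ implies
\begin{equation}\label{lq}
\sum_i\min\{|x_i|,t\}\le\rho t^{1-q}\qquad(t>0).
\end{equation}

\subsection{A multiscale estimator for bounded condition number}\label{est1}

\noindent\textbf{Step 1: Pilot estimation.} For $1\le m\le p$ let $K_m=\{u:|u|_2\le1,\ |u|_1\le\sqrt m\}$ and
\[
N_m(A)=\sup_{u,v\in K_m}u^TAv,\qquad \nu_m=\sqrt{\frac{m\log(ep/m)}n},\qquad \xi(A)=\max_m\frac{N_m(SA-I)}{\nu_m+\nu_m^2}.
\]
Let $\tilde\Omega$ minimize $\xi(A)$ over symmetric $A$ with $\|A\|_1\le1$, $\max_j\sum_i|a_{ij}|^q\le\rho$ and $\|A\|_2\le2\kappa/s_{11}$. If $p>k^3$, set $\hat\Omega=\tilde\Omega$ and stop.

\smallskip\noindent\textbf{Step 2: Measuring the pilot error.} Let $X_t'$ be the second sample. Draw independent vectors $\zeta_t\sim N(0,\diag(1-\tilde\omega_{ii}))$ and put
\[
Y_t=\tilde\Omega X_t'+\zeta_t,\qquad \hat\Gamma=\frac1n\sum_tY_tY_t^T,\qquad T=\sqrt n\,\big(\hat\Gamma-\tilde\Omega-\diag(1-\tilde\omega_{ii})\big).
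\]
This is the one-step correction of Jankov\'a and van de Geer (2015), with noise added to equalize the variances.

\smallskip\noindent\textbf{Step 3: Denoising scale by scale.} Let
\[
H=\min\big\{\sqrt n,\ k(\log(ep/k))^{(1-q)/2}\big\},
\]
and let $J\ge1$ be the smallest integer with $k2^{J(1-q)}\ge H$. Then $k2^{J(1-q)}\le2H$ and $4^J\le4\log(ep/k)$. With $[x]_t=\max\{-t,\min\{x,t\}\}$, split the identity function into
\[
f_0(x)=[x]_1,\qquad f_\ell(x)=[x]_{2^\ell}-[x]_{2^{\ell-1}}\quad(0<\ell<J),\qquad f_J(x)=x-[x]_{2^{J-1}}.
\]
Let $H_\ell=C_0k2^{\ell(1-q)}$, where $C_0=C_0(q,\kappa)$ is large. Let $\hat D_\ell$ minimize $\|f_\ell(T)-A\|_2$ over symmetric $A$ with $\|A\|_1\le H_\ell$. The estimator is
\[
\hat\Omega=\tilde\Omega-n^{-1/2}\sum_{\ell=0}^J\hat D_\ell.
\]

\subsection{A column estimator for arbitrary condition number}\label{est2}

Suppose first that $\Omega$ belongs to
\[
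\mathcal H(\rho,\kappa)=\Big\{\Omega\succ0:\ \|\Omega\|_2\le1,\ \max_i\sigma_{ii}\le\kappa,\ \max_j\sum_i|\omega_{ij}|^q\le\rho\Big\},
\]
where $\rho,\kappa\ge1$ and $p\ge n$. Let $X$ be the $n\times p$ data matrix, let $\langle x,y\rangle_n=x^Ty/n$, and let $|\cdot|_n$ be the associated norm. With $z$ as in \eqref{psi}, put
\[
b=\rho\kappa^{q/2}\epsilon^{2-q},\qquad m=\lceil\rho z^{-q}\rceil,\qquad\text{so that}\quad z=\max\{\epsilon,(b^2/\rho)^{1/(2-q)}\}.
\]
Fix a large absolute constant $C_1$, a small absolute constant $c_1$, and a small $b_0=b_0(q)$. If $b>b_0$, estimate every column by zero. Otherwise $z\le1$ and $m\epsilon^2\le2b$, and column $j$ is estimated in two steps.

\smallskip\noindent\textbf{Step 1: Debiasing directions.} Let $\mathcal V$ consist of the vectors $v$ with $v_j=0$ and with exactly $m$ nonzero entries, all equal to $\pm m^{-1/2}$. For each $v\in\mathcal V$, choose $a_v\in\mathbb R^n$ with $|a_v|_n\le2$ and
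\begin{equation}\label{dir}
|v^Th-\langle a_v,Xh\rangle_n|\le C_1\epsilon\sqrt{|h|_0+m}\;|Xh|_n\qquad\text{whenever }h_j=0,\ |h|_0\le c_1\epsilon^{-2}.
\end{equation}
Put $a_v=0$ if there is no such vector. The choice is made without using the $j$th column of $X$. These vectors play the role of the projection directions of Zhang and Zhang (2014) and Javanmard and Montanari (2014).

\smallskip\noindent\textbf{Step 2: Testing the residual.} Call $u\in\mathbb R^p$ feasible if $u_j>0$, $|u|_2^2\le u_j$, $\sum_i|u_i|^q\le\rho$, and $r=Xu/\sqrt{u_j}$ satisfies
\begin{equation}\label{feas}
\big||r|_n^2-1\big|\le C_1\epsilon,\qquad |\langle r,Xh\rangle_n|\le C_1\epsilon\sqrt{|h|_0}\,|Xh|_n,\qquad |\langle r,a_v\rangle_n|\le C_1\epsilon\sqrt m
\end{equation}
for all $h$ with $h_j=0$ and all $v\in\mathcal V$. Let $\hat\omega_{\cdot j}$ be a feasible vector with the largest $j$th coordinate, or zero if there is none.

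\smallskip
For $\Omega\in\G$, compute $\bar\lambda=\min\{1,2\kappa/\max_is_{ii}\}$ from the first sample. Multiply the second sample by $\bar\lambda^{1/2}$, apply the procedure for $\mathcal H(\rho\bar\lambda^{-q},4\kappa)$, and multiply the result by $\bar\lambda$. Finally, let $\check\Omega$ be a closest point to this matrix, in the norm $\|\cdot\|_1$, among symmetric $A$ with $\|A\|_1\le1$.

\section{Properties of the Estimators and Minimax Upper Bounds}\label{upper}

Neither estimator depends on $w$.

\begin{theorem}\label{up1}
For all $n,p,\rho$ and $w$, $\ \sup_\G\E\|\hat\Omega-\Omega\|_w^2\le C(q,\kappa)\,\phi_w^2$.
\end{theorem}

\begin{theorem}\label{up2}
If $p\ge n$, then for all $\rho,\kappa$ and $w$, $\ \sup_\G\E\|\check\Omega-\Omega\|_w^2\le C(q)\,\psi^2$.
\end{theorem}

Theorem \ref{up2} follows from a bound for the columns.

\begin{proposition}\label{col}
Let $\Omega\in\mathcal H(\rho,\kappa)$ and $p\ge n$. With probability at least $1-Cp^{-3}$,
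\[
\max_j|\hat\omega_{\cdot j}-\omega_{\cdot j}|_1\le C(q)\,\rho z^{1-q}.
\]
\end{proposition}

\begin{remark}
The quantity $b$ is the squared prediction error for one column. A restricted eigenvalue argument converts it into an $\ell_2$ error of order $\sqrt b$. The constraints in \eqref{feas} reduce the error on any $m$ coordinates to order $\epsilon\sqrt m+b$. This is why $\kappa$ can grow polynomially without affecting the rate.
\end{remark}

\section{Minimax Lower Bounds}\label{lower}

\begin{theorem}\label{low1}
For all $n,p,\rho$ and $w$, $\ \RR_w\ge c(q,\kappa)\,\phi_w^2$.
\end{theorem}

\begin{theorem}\label{low2}
Let $\beta>1$, $0<\delta<1/2$, $p\ge n^\beta$ and $\kappa\ge2$. With constants depending only on $q,\beta,\delta$:
\begin{enumerate}
\item[(a)] $\RR_1^{1/2}\gtrsim\min\big\{1,\ \rho\min\{z,p^{1/2-\delta}/n\}^{1-q}\big\}$.
\item[(b)] If $p\ge n^2$, then $\RR_w^{1/2}\gtrsim\min\{1,\ \rho(z/\log p)^{1-q}\}$ for all $w$.
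\end{enumerate}
\end{theorem}

\subsection{General Technical Tools}

We use Assouad's argument in the following form (see Tsybakov, 2009, Chapter 2). Suppose a prior contains $r$ fair bits, and for each bit the two conditional laws of the data are within total variation distance $1/4$. Then any estimator of the bits makes at least $3r/8$ errors on average.

Total variation is at most $\frac12\sqrt{\chi^2}$, and $1+\chi^2$ is multiplicative over independent coordinates. If $\varphi_x$ is the $N(x,I)$ density, then
\begin{equation}\label{chi}
\int\varphi_x\varphi_{x'}/\varphi_0=\exp(x^Tx').
\end{equation}

\subsection{Lower Bound for Bounded Condition Number}

\noindent\textbf{Proof of Theorem \ref{low1}.} Transposing an estimator shows that $\RR_w$ is the same for conjugate exponents. So we assume $w\le2$, in which case $\theta=2-2/w$.

\smallskip\noindent\textbf{Step 1: Constructing the prior.} Let $\delta_0=\min\{\kappa-1,1\}/2$ and let $c_0=c_0(\kappa)$ be small. Take integers $1\le d\le m\le p/2$ and $\eta>0$ with
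\begin{equation}\label{cond}
m\eta\le c_0,\qquad m\eta^q\le\rho/2,\qquad n\eta^2\le c_0\log\Big(1+\frac p{md}\Big).
\end{equation}
Put $g=\lfloor p/(2m)\rfloor$ and $r=\lceil gm/2\rceil$. Choose $d$ disjoint groups of $g$ coordinates, with union $U$, and a set $\mathcal I$ of $r$ further coordinates. Each $i\in\mathcal I$ selects a set $U_i$ with one coordinate from each group. The family $(U_i)$ is uniform among those in which no coordinate is selected more than $m$ times. Independently, let $\gamma_i\in\{0,1\}$ be fair bits and let $t_i$ be uniform on $[1,1+\delta_0]$, for $i\in\mathcal I$. Put $t_i=1$ for the other coordinates and
\[
2\Omega=\diag(t_i)-\eta\sum_{i\in\mathcal I}\gamma_i\big(e_i\mathbf 1_{U_i}^T+\mathbf 1_{U_i}e_i^T\big).
\]
Each column has at most $m$ nonzero entries off the diagonal, and the spectrum of $2\Omega$ lies in $[1-c_0,1+\delta_0+c_0]$. Hence $\Omega\in\G$ by \eqref{cond}.

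\smallskip\noindent\textbf{Step 2: Bounding the total variation distance.} Rescale the data to have precision matrix $2\Omega$. Fix $i\in\mathcal I$ and condition on all prior variables except $(\gamma_i,U_i,t_i)$. In each group, fewer than $g/2$ coordinates have been selected $m$ times. So $U_i$ consists of independent uniform choices from sets of size at least $g/2$.

Let $\Theta$ be $2\Omega$ with row and column $i$ deleted. By the Neumann series, $\Theta^{-1}$ has nonnegative entries and row sums at most $2$. With $u=\gamma_i\eta\mathbf 1_{U_i}$, one observation $x$ satisfies
\[
x_i\sim N\big(0,(t_i-u^T\Theta^{-1}u)^{-1}\big),\qquad x_{-i}\mid x_i\sim N(x_i\Theta^{-1}u,\ \Theta^{-1}).
\]
We have $0\le u^T\Theta^{-1}u\le2d\eta^2\le2c_0^2$. Therefore, at a cost of $2c_0^2/\delta_0$ in total variation, we may replace $t_i-u^T\Theta^{-1}u$ by a uniform variable $t\in[1,1+\delta_0]$ independent of $u$. After this replacement, $x_i$ has the same law under both values of $\gamma_i$.

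Let $U_i'$ be an independent copy of $U_i$. Put $v=\Theta^{-1}\mathbf 1_{U_i'}$ and $y=\eta^2\mathbf 1_{U_i}^Tv\in[0,2c_0^2]$. By \eqref{chi}, the divergence of the law with $\gamma_i=1$ from the law with $\gamma_i=0$ satisfies
\[
1+\chi^2\le\E(1-2y/t)^{-n/2}\le\E e^{2ny}.
\]
The entries of $v$ lie in $[0,2]$ and sum to at most $2d$. Use $e^{sv_j}\le1+v_j(e^{2s}-1)/2$ with $s=2n\eta^2$, and independence across groups. This gives
\[
\E e^{2ny}\le\exp\Big\{\frac{2d}g\big(e^{4n\eta^2}-1\big)\Big\}\le e^{32c_0},
\]
because $g\ge p/(4m)$ and $e^{4n\eta^2}-1\le4c_0p/(md)$. For small $c_0$ the total variation distance is thus at most $1/4$.

\smallskip\noindent\textbf{Step 3: Bounding the loss.} For $i\in\mathcal I$ we have $(\Omega\mathbf 1_U)_i=-\gamma_id\eta/2$. Given any estimator $\hat\Omega$, estimate $\gamma_i$ by rounding $(\hat\Omega\mathbf 1_U)_i$. If this makes $\Xi$ errors, then
\[
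\|\hat\Omega-\Omega\|_w\ge\frac{d\eta}4\Big(\frac\Xi{dg}\Big)^{1/w}\ge\frac{d\eta}4\Big(\frac m{2d}\Big)^{1/w}\frac\Xi r.
\]
Assouad's argument yields $\RR_w^{1/2}\gtrsim m\eta\,(d/m)^{\theta/2}$.

\smallskip\noindent\textbf{Step 4: Choosing the parameters.} Let $L_*=\min\{L,(n/k^2)^{1/(1-q)}\}$ and $L_1=\min\{1/\theta,\log(ep/k)\}$. For a small $c_2>0$, take
\[
\eta=c_2\sqrt{L_*/n},\qquad m=\max\{1,\lfloor kL_*^{-q/2}/2\rfloor\},\qquad d=\big\lceil m\min\{1,p/k^2\}e^{-L_1}\big\rceil.
\]
We have $L_*\le n$, $L_*=1$ or $L_*\le3$ according as $k=\rho n^{q/2}$, $k=\sqrt n$ or $k=p$. In each case $kL_*^{-q/2}\gtrsim1$. Hence
\[
m\eta\asymp c_2\min\{1,kL^{(1-q)/2}/\sqrt n\},
\]
and the first two conditions in \eqref{cond} hold. If $d=1$, then $p/(md)\ge p/k$. If $d>1$, then $p/(md)\ge\frac12e^{L_1}\max\{1,p/k^2\}$. In both cases $\log(1+p/(md))\gtrsim L$, which gives the third condition. Finally, $(d/m)^{\theta/2}\ge e^{-1/2}\min\{1,\sqrt p/k\}^\theta$. \qed

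\subsection{Lower Bound for Large Condition Number}

\noindent\textbf{Proof of Theorem \ref{low2}.} In case (a), put $\tau=\epsilon$ and $a=\min\{z,\,p^{1/2-\delta}/n,\,\rho^{-1/(1-q)}\}$. In case (b), put $\tau=n^{-1/2}$ and $a=\min\{z/\log p,\,\rho^{-1/(1-q)}\}$. We must prove a lower bound of order $\rho a^{1-q}$.

Let $K$ be a large constant. If $a\le K\epsilon$, the bound follows from Theorem \ref{low1} with $\kappa=2$. So assume $K\epsilon<a\le1$. Then $n\ge K^2\log p$ and $\Lambda\ge K$. Since $\rho\epsilon^{2-q}\le1$, this forces $q>0$ and $\kappa\ge K$. Also $a^{2-q}\le\rho\kappa^q\tau^{4-2q}$. Put $m=\lceil\rho a^{-q}\rceil$ and $s=\sqrt m\,a/\tau^2$. Then
\begin{equation}\label{ms}
\rho a^{1-q}\le ma\le2\rho a^{1-q}\le2,\qquad m\le\sqrt n,\qquad s\le2\rho\kappa^{q/2}\tau^{-q}.
\end{equation}

\smallskip\noindent\textbf{Step 1: Constructing the parameter set.} Let $P=p-m-1\ge p/2$. For an $(m+1)\times P$ matrix $B$, define
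\[
2\Omega_B=\begin{pmatrix}I+BB^T&-2B/\sqrt\kappa\\-2B^T/\sqrt\kappa&4I/\kappa\end{pmatrix}.
\]
Let $c_0$ be small. Call $B$ admissible if its entries are at most $c_0\tau$ in absolute value, each row has at most $2s$ nonzero entries, and the off-diagonal entries of $BB^T$ are at most $2c_0^2a$ in absolute value. The diagonal entries of $BB^T$ are then at most $2c_0^2a\sqrt m$. By \eqref{ms} and $\tau\le a$, every column $x$ of $\Omega_B-\Omega_0$ satisfies
\[
\sum_i|x_i|^r\le Cc_0^r\rho a^{r-q}\qquad\text{for }r\in\{q,1\}.
\]
Thus $\Omega_B$ obeys the $\ell_q$ and $\ell_1$ constraints, and $\|B\|_2\le1/3$. Moreover,
\[
2\Omega_B=DFF^TD,\qquad D=\diag(I,2I/\sqrt\kappa),\qquad F=\begin{pmatrix}I&-B\\0&I\end{pmatrix}.
\]
The singular values of $F$ lie in $[2/3,4/3]$, so the condition number of $\Omega_B$ is at most $\kappa$. Hence $\Omega_B\in\G$.

\smallskip\noindent\textbf{Step 2: Reducing to a location model.} After a fixed rescaling, an observation is $(x,\,B^Tx+x')$, where $x$ and $x'$ are independent standard normal vectors. The law of $x$ is free of $B$. Except with probability $e^{-cn}$, the Gram matrix $Q=\sum_tx_tx_t^T$ satisfies $Q\preceq4nI$.

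Given the $x_t$, a sufficient statistic for column $B_l$ has law $N(QB_l,Q)$. When $Q\preceq4nI$, it can be generated from a $N(2\sqrt nB_l,I)$ vector by a linear map and additional noise. Up to an error $e^{-cn}$, it is therefore enough to bound total variation distances for independent observations $N(2\sqrt nB_l,I)$, $1\le l\le P$.

\smallskip\noindent\textbf{Step 3: Case (a).} Index the rows of $B$ by $0,\dots,m$, and let $\gamma$ be uniform on $\{\pm1\}^m$. Given $\gamma$, each column independently equals
\[
x_\gamma=c_0\epsilon\,(1,\gamma_1/\sqrt m,\dots,\gamma_m/\sqrt m)^T
\]
with probability $\pi=s/P$, and is zero otherwise. Here $K\le s\le2n/\log p\le P/2$. With probability at least $0.9$ the number of nonzero columns lies in $[s/2,2s]$. On this event $B$ is admissible and $\gamma_i(BB^T)_{0i}\ge c_0^2a/2$ for all $i\ge1$.

Let $\gamma$ and $\gamma'$ differ in one coordinate, and put $y=2\sqrt nx_\gamma$, $y'=2\sqrt nx_{\gamma'}$. Then $|y|_2^2=8c_0^2\log p$ and $|y|_2^2-y^Ty'=8c_0^2(\log p)/m$. By \eqref{chi}, the $\chi^2$ divergence for one column is at most
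\[
\frac{\pi^2}{1-\pi}\int\frac{(\varphi_y-\varphi_{y'})^2}{\varphi_0}\le4\pi^2\big(e^{|y|_2^2}-e^{y^Ty'}\big)\le32c_0^2\pi^2p^{8c_0^2}\frac{\log p}m.
\]
Since $s^2/m\le p^{1-2\delta}/(\log p)^2$, the sum over the $P$ columns is at most $64c_0^2p^{8c_0^2-2\delta}/\log p$. This is small when $c_0$ is small.

So the signs of the estimated entries in column $0$ make at least $3m/8$ errors on average. At least $(3/8-0.1)m$ of these occur on the event above, where each costs at least $c_0^2a/4$ in the $\ell_1$ norm of that column. Hence $\RR_1^{1/2}\gtrsim ma$.

\smallskip\noindent\textbf{Step 4: Case (b).} We compare $B=0$ with a prior having independent columns. Each column is active with probability $\pi=man/P\le1$ and is zero otherwise. The entries of an active column are independent, and equal $c_0n^{-1/2}$ with probability $m^{-1/2}$ and zero otherwise.

The number of nonzero entries in a row is binomial with mean $s$. The overlap of two rows is binomial with mean $s/\sqrt m=an\ge\sqrt n$. By Chernoff's bound, with probability at least $0.9$ all these counts are within a factor $2$ of their means. Then $B$ is admissible and every entry of $BB^T$ is at least $c_0^2a/2$. So $\|\Omega_B-\Omega_0\|_w\ge c_0^2ma/4$ for every $w$.

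By \eqref{chi}, the $\chi^2$ divergence for one column is
\[
\pi^2\big(\E e^{4c_0^2N}-1\big)\le Cc_0^2\pi^2,\qquad N\sim\mathrm{Bin}(m+1,1/m).
\]
Also $P\pi^2=(ma)^2n^2/P\le8$. The two hypotheses are therefore within total variation distance $1/4$. Le Cam's two-point argument gives $\RR_w^{1/2}\gtrsim ma$. \qed

\medskip\noindent\textbf{Proof of Theorems \ref{main1} and \ref{main2}.} Theorem \ref{main1} combines Theorems \ref{up1} and \ref{low1}. In Theorem \ref{main2}, part (i) and the sufficiency in part (ii) follow from Theorem \ref{up2} and from Theorem \ref{low1} with $\kappa=2$.

For the necessity in part (ii), suppose $\Lambda\to\infty$ along a subsequence, and take $\delta=(1-1/\beta)/4$. Then $z/\epsilon$, $p^{1/2-\delta}/(n\epsilon)$ and $1/(\rho\epsilon^{1-q})$ all diverge. By Theorem \ref{low2}(a), so does $\RR_1/(\rho\epsilon^{1-q})^2$. Part (iii) follows from Theorem \ref{low2} with $\delta=1/2-1/\beta$. \qed

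\section{Discussions}\label{disc}

For a fixed condition number, Theorem \ref{main1} settles the minimax rate over $\G$. For a growing condition number the picture is incomplete in three respects. When $\Lambda$ is large and $1<w<\infty$, the bounds in Theorem \ref{main2}(iii) differ by a logarithmic factor. When $1<\beta\le2$, we locate the threshold exactly, but beyond it the $\ell_1$ bounds are only shown to match for $z\le p^{1/2-\delta}/n$. We also do not determine the rate for growing $\kappa$ when $p\le n^{1+o(1)}$. Some lower bound on $p$ is needed in Theorem \ref{main2}: for $p\le n/4$, the inverse sample covariance matrix has spectral error of order at most $M\sqrt{p/n}$ whatever the value of $\kappa$.

Our estimators serve to identify the statistical limits. Unlike the ACLIME estimator of Cai, Liu and Zhou, they use the parameters of the class, and we do not claim that they can be computed in polynomial time.

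\section{Proofs}\label{proofs}

\subsection{Technical Lemmas}

We first record four known facts.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(a)] (Vershynin, 2018, Theorem 4.6.1.) Fix a subspace of dimension $d$ and $x>0$. With probability at least $1-2e^{-x}$, all $u,v$ in the subspace satisfy
\[
|u^T(S-\Sigma)v|\le C\Big(\sqrt{\frac{d+x}n}+\frac{d+x}n\Big)|\Sigma^{1/2}u|_2\,|\Sigma^{1/2}v|_2.
\]
\item[(b)] (Raskutti, Wainwright and Yu, 2010, Theorem 1.) With probability at least $1-Ce^{-cn}$, all $u$ satisfy $u^T\Sigma u\le Cu^TSu+C\epsilon^2|u|_1^2\max_i\sigma_{ii}$.
\item[(c)] (Pisier, 1986, Theorem 2.2.) Let $G,G'$ be independent standard normal vectors, and let $\Phi$ be a locally Lipschitz map of polynomial growth into a finite-dimensional normed space. Then $\E\|\Phi(G)-\E\Phi(G)\|^2\le C\,\E\|\Phi'(G)G'\|^2$.
\item[(d)] (Bandeira and van Handel, 2016, Theorem 3.1, with Gaussian concentration.) Let $A$ be a symmetric $p\times p$ matrix with $|a_{ij}|\le1$, and let $G$ have independent standard normal entries. Then $\E\|A\circ G\|_2^2\le C(\max_i\sum_ja_{ij}^2+\log p)$.
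\end{enumerate}
\end{lemma}

In the next two lemmas, constants may depend on $q$ and $\kappa$. Put
\[
\Delta=\tilde\Omega-\Omega,\qquad D=\sqrt n\,\Delta,\qquad R=\sqrt n\,\Delta\Sigma\Delta.
\]

\begin{lemma}\label{pilot}
We have $\E\|D\|_1^4\lesssim H^4$. If $p\le k^3$, there is an event $\mathcal E$ of probability at least $1-Cp^{-8}$ on which
\[
\|D\|_1\lesssim H,\qquad \max_{i,j}|\Delta_{ij}|\lesssim\epsilon,\qquad \|\tilde\Omega\Sigma\tilde\Omega\|_2\lesssim1,\qquad \|R\|_2\lesssim\sqrt p,
\]
and the $m$th largest absolute entry in each column of $R$ is at most $Cm^{-1/4}\sqrt{\log p}$ for every $m$.
\end{lemma}

\begin{proof}
Let $\lambda=\|\Omega\|_2\le1$, so that $\|\Sigma\|_2\le\kappa/\lambda$. Write $Z=S\Omega-I$ and $\tilde Z=S\tilde\Omega-I$. The set $K_m$ lies in twice the convex hull of the $m$-sparse unit vectors (Plan and Vershynin, 2013, Lemma 3.1). Apply Lemma \ref{facts}(a) to $u^TZv=u^T(S-\Sigma)\Omega v$, with a union bound over $m$ and the supports of $u$ and $v$. For $\xi=\max\{1,\xi(\Omega)\}$ this gives $\PP(\xi>Cx)\le p^{-x}$ for all $x\ge1$.

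Except with probability $Ce^{-cn}$, we have $\sigma_{11}/2\le s_{11}\le2\sigma_{11}$. On this event $\Omega$ is feasible in Step 1, so $\xi(\tilde\Omega)\le\xi$, and $\|\tilde\Omega\|_2\le4\kappa\lambda$. Expanding $\tilde\Omega S\Omega$ in two ways gives
\begin{equation}\label{ident}
\Delta=\tilde Z^T\Omega-\tilde\Omega Z.
\end{equation}
Both $\Omega$ and $\tilde\Omega$ map $K_m$ into itself. Hence $N_m(\Delta)\le\min\{2,\,2\xi(\nu_m+\nu_m^2)\}\lesssim\xi\nu_m$.

Let $t=\sqrt{\log(ep/m)/n}$. The $m$ largest absolute entries in a column of $\Delta$ sum to at most $\sqrt mN_m(\Delta)\lesssim\xi mt$, so the others are at most $C\xi t$. By \eqref{lq}, $\|\Delta\|_1\lesssim\xi(mt+\rho t^{1-q})$, and the second term is absent when $m=p$. We claim that $\|D\|_1\lesssim\xi H$. If $H=\sqrt n$, use $\|\Delta\|_1\le2$. If $k=p$, take $m=p$. Otherwise $k=\rho n^{q/2}$ and $l=\log(ep/k)\le n$, and we take $m=\lceil kl^{-q/2}\rceil$. Off the event above, $\|D\|_1\le2\sqrt n$. This proves the moment bound.

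Now let $p\le k^3\le n^{3/2}$. Let $\mathcal E$ be the event on which the bounds for $s_{11}$ hold, $\xi\le C$, and the conclusion of Lemma \ref{facts}(b) holds. The first three assertions follow from what has been shown. By \eqref{ident} and the case $m=p$, we have $\|\Delta\|_2\lesssim\lambda\min\{1,\sqrt{p/n}\}$, and so $\|R\|_2\lesssim\sqrt p$.

Let $v$ be an $m$-sparse unit vector and put $x=\Delta v\in2K_m$. We show that
\begin{equation}\label{xSx}
x^T\Sigma x\lesssim\epsilon\sqrt m.
\end{equation}
If $\lambda\le\epsilon\sqrt m$, this follows from $x^T\Sigma x\lesssim\lambda$. Otherwise $\epsilon\sqrt m<\lambda\le1$ and $x^TSx=x^T(\tilde Z-Z)v\lesssim\epsilon\sqrt m$. Lemma \ref{facts}(b) then gives $x^T\Sigma x\lesssim\epsilon\sqrt m+\epsilon^2m/\lambda\lesssim\epsilon\sqrt m$.

By \eqref{xSx} for $v$ and for $e_j$, and the Cauchy--Schwarz inequality, $|v^TRe_j|\lesssim m^{1/4}\sqrt{\log p}$. Taking $v$ to be the normalized sign vector of the $m$ largest entries of $Re_j$ finishes the proof.
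\end{proof}

Let $F_\ell(x)=\E f_\ell(x+N)$ with $N\sim N(0,1)$, and define
\[
D_\ell=F_\ell(D+R)-F_\ell(R).
\]
Since $\sum_\ell F_\ell(x)=x$, we have $\sum_\ell D_\ell=D$.

\begin{lemma}\label{level}
Let $p\le k^3$, and condition on a first sample in $\mathcal E$. For $0\le\ell\le J$, we have $\|D_\ell\|_1\le H_\ell$ and
\[
\big(\E\|f_\ell(T)-D_\ell\|_2^2\big)^{1/2}\lesssim\sqrt{p(1+p/n)}\;e^{-c4^\ell}.
\]
\end{lemma}

\begin{proof}
Each $f_\ell$ is odd and $1$-Lipschitz. It is bounded by $2^\ell$ when $\ell<J$, and it vanishes on $[-2^{\ell-1},2^{\ell-1}]$ when $\ell\ge1$. By \eqref{lq} and $\|\Delta\|_1\le2$,
\begin{equation}\label{cap}
\sum_j\min\{|D_{ij}|,t\}\le2\min\{\rho n^{q/2}t^{1-q},\ \sqrt n,\ pt\}.
\end{equation}
For $\ell<J$, the entries of $D_\ell$ are at most $\min\{|D_{ij}|,2^{\ell+1}\}$ in absolute value. So \eqref{cap} gives $\|D_\ell\|_1\le H_\ell$; note that $J=1$ when $k=p$. Also $\|D_J\|_1\le\|D\|_1\le H_J$ by Lemma \ref{pilot}.

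Drop the index $\ell$ from $f$ and $F$, and let $\Gamma$ be the covariance matrix of $Y_t$. The identity $\tilde\Omega\Sigma\tilde\Omega=\tilde\Omega+\Delta+\Delta\Sigma\Delta$ shows that $\mu:=\E T=D+R$. By Lemma \ref{pilot}, $\|\Gamma\|_2\lesssim1$ and $|\Gamma_{ii}-1|\lesssim\epsilon$. Regressing the coordinates of $Y_t$ on the $i$th one gives
\begin{equation}\label{row}
T_{ij}=D_{ij}+R_{ij}+\Gamma_{ij}\sqrt n(V_i-1)+\sqrt{V_i}\,W_{ij}.
\end{equation}
Here $nV_i\sim\chi_n^2$, and the vector $(W_{ij})_j\sim N(0,\Gamma_{ii}\Gamma-\Gamma e_ie_i^T\Gamma)$ is independent of $V_i$. We bound the three terms in
\[
f(T)-D_\ell=F(R)+\big[\E f(T)-F(\mu)\big]+\big[f(T)-\E f(T)\big].
\]

\emph{The first term.} The function $F$ is odd, its second and third derivatives are bounded by absolute constants, and $|F'(0)|\lesssim e^{-c4^\ell}$. Hence $|F(x)-F'(0)x|\lesssim|x|^3$. By Lemma \ref{pilot},
\[
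\|F(R)\|_2\lesssim e^{-c4^\ell}\|R\|_2+\max_i\sum_j|R_{ij}|^3\lesssim\sqrt p\,e^{-c4^\ell}+p^{1/4}(\log p)^{3/2}.
\]

\emph{The second term.} Let $F(x,\sigma)=\E f(x+\sigma N)$. We claim that
\[
|F(x,\sigma)-F(x)|\lesssim\min\{1,|x|\}\,|\sigma-1|\qquad(\sigma\ge0).
\]
The bound by $|\sigma-1|$ holds because $f$ is Lipschitz. For the other bound, both functions vanish at $x=0$, and their derivatives in $x$ differ by at most twice the total variation distance between $N(0,\sigma^2)$ and $N(0,1)$.

By \eqref{row}, $\E f(T_{ij})=\E F(\mu_{ij}+\upsilon,\sigma)$, where
\[
\upsilon=\Gamma_{ij}\sqrt n(V_i-1),\qquad \sigma^2=V_i(\Gamma_{ii}\Gamma_{jj}-\Gamma_{ij}^2).
\]
We have $\E\upsilon=0$, $\E\upsilon^2=2\Gamma_{ij}^2$ and $|\sigma-1|\lesssim\epsilon+\Gamma_{ij}^2+|V_i-1|$. The claim and a Taylor expansion in $\upsilon$ give
\[
|\E f(T_{ij})-F(\mu_{ij})|\lesssim\Gamma_{ij}^2+\epsilon(|\mu_{ij}|+|\Gamma_{ij}|).
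\]
Now $\sum_j\Gamma_{ij}^2\lesssim1$ and $\sum_j|\mu_{ij}|\lesssim\sqrt n+p^{3/4}\sqrt{\log p}$. Summing along rows, the second term has spectral norm at most $C\sqrt{\log p}+C\sqrt{p/n}\;p^{1/4}\log p$.

\emph{The third term.} Let $Y$ be the $n\times p$ matrix with rows $Y_t^T$, and let $Y'$ be an independent copy. By Lemma \ref{facts}(c),
\[
\E\|f(T)-\E f(T)\|_2^2\lesssim\E\big\|f'(T)\circ(Y^TY'/\sqrt n)\big\|_2^2.
\]
Given $Y$, the matrix $Y^TY'/\sqrt n$ is centered Gaussian with covariance $\hat\Gamma\otimes\Gamma\preceq C\|\hat\Gamma\|_2I$. Adding an independent Gaussian matrix makes the covariance equal to $C\|\hat\Gamma\|_2I$, and by Jensen's inequality this only increases the expectation. By Lemma \ref{facts}(d), the right side is therefore at most
\[
C\,\E\big[\|\hat\Gamma\|_2\,(\max_in_i+\log p)\big],\qquad n_i=\#\{j:f'(T_{ij})\ne0\}.
\]
We show that, with probability at least $1-Cp^{-4}$,
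\begin{equation}\label{count}
\max_in_i\lesssim pe^{-c4^\ell}+k+(\log p)^2.
\end{equation}
This is trivial for $\ell=0$. For $\ell\ge1$, put $t=2^{\ell-3}\ge1/4$. If $f'(T_{ij})\ne0$, one of the four terms in \eqref{row} is at least $t$ in absolute value. This happens for at most $Ck$ indices $j$ for the first term, by \eqref{cap}, and for at most $C(\log p)^2$ indices for the second, by Lemma \ref{pilot}. With the stated probability, $n(V_i-1)^2\lesssim\log p$ for all $i$. The third term then contributes at most $C\log p$ indices, and $V_i\le C$. For the fourth term, apply Gaussian concentration to the $1$-Lipschitz function $x\mapsto(\sum_j(|x_j|-t/2)_+^2)^{1/2}$. Given $V_i\le C$, its second moment at $x=(\sqrt{V_i}W_{ij})_j$ is at most $Cpe^{-ct^2}$. So this term contributes at most $C(pe^{-ct^2}+\log p)$ indices, and \eqref{count} follows.

Since $n_i\le p$ and $\E\|\hat\Gamma\|_2^2\lesssim(1+p/n)^2$, the second moment of the third term is at most $C(1+p/n)$ times the right side of \eqref{count}.

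Altogether, the quantity in the lemma is at most
\[
C\sqrt{1+p/n}\,\big(\sqrt p\,e^{-c4^\ell}+\sqrt k+p^{1/3}\big).
\]
Finally, $\sqrt k+p^{1/3}\le2\sqrt p\,(k/p)^{1/6}\lesssim\sqrt p\,e^{-4^J/24}$, because $4^J\le4\log(ep/k)$.
\end{proof}

\subsection{Proof of Theorem \ref{up1}}

If $p>k^3$, then $L\asymp\log(ep/k)$ and $\phi_w\asymp H/\sqrt n$. The result follows from Lemma \ref{pilot} and \eqref{RT}.

Let $p\le k^3$. On $\mathcal E^c$ we use $\sqrt n\|\hat\Omega-\Omega\|_w\le\|D\|_1+CH$. By Lemma \ref{pilot} and the Cauchy--Schwarz inequality, this event contributes at most $Cp^{-4}H^2/n$ to the risk. That is at most $C\phi_w^2$, since $H\le k\sqrt{\log(ep)}$ and $\phi_w\ge k/\sqrt{np}$.

On $\mathcal E$, the matrix $D_\ell$ is feasible in Step 3. Thus
\[
\|\hat D_\ell-D_\ell\|_1\le2H_\ell,\qquad \|\hat D_\ell-D_\ell\|_2\le2\min\{H_\ell,\|f_\ell(T)-D_\ell\|_2\}.
\]
Let $Q=\max\{1,p/k^2\}$. Use \eqref{RT}, Jensen's inequality and Lemma \ref{level}, together with $n\ge k^2$ and $H_\ell\ge k$. Conditionally on the first sample,
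\[
\big(\E\|\hat D_\ell-D_\ell\|_w^2\big)^{1/2}\lesssim H_\ell\,\min\{1,\sqrt p/k\}^\theta\,\min\{1,Qe^{-c4^\ell}\}^\theta.
\]
We have $\sum_\ell H_\ell\lesssim H$. If $\theta>0$, let $\ell_0\ge0$ be the first index with $c4^{\ell_0}\ge2\log Q+1/\theta$. For $\ell\ge\ell_0$ the last factor in the display is at most $\exp(-4^{\ell-\ell_0}/2)$. Hence
\[
\sum_\ell H_\ell\min\{1,Qe^{-c4^\ell}\}^\theta\lesssim\min\big\{H,\ k(\log Q+1/\theta)^{(1-q)/2}\big\}\lesssim\min\{\sqrt n,\ kL^{(1-q)/2}\}.
\]
Since $\sqrt n(\hat\Omega-\Omega)=\sum_\ell(D_\ell-\hat D_\ell)$, Minkowski's inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{col}}

Fix $j$, and write $\omega=\omega_{\cdot j}$ and $t=\omega_{jj}$. Since $\Omega^2\preceq\Omega$, we have $|\omega|_2^2\le t\le1$. Also $\rho z^{2-q}\ge b^2$. If $b>b_0$, then by \eqref{lq},
\[
|\omega|_1\le\rho z^{1-q}+|\omega|_2^2/z\le(1+b_0^{-2})\rho z^{1-q},
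\]
as required. Assume from now on that $b\le b_0$.

\smallskip\noindent\textbf{Step 1: A good event.} With probability at least $1-Cp^{-4}$, the following statements hold.
\begin{enumerate}
\item[(A)] $|Xe_i|_n^2\le2\kappa$ for all $i$, and $|\Sigma^{1/2}h|_2\le2|Xh|_n$ whenever $|h|_0\le c_1\epsilon^{-2}$.
\item[(B)] For each $v\in\mathcal V$ there is a vector $a_v$ with $|a_v|_n\le2$ that satisfies \eqref{dir}.
\item[(C)] The true column $\omega$ is feasible.
\end{enumerate}
For (A), use Lemma \ref{facts}(a) and a union bound over supports. For (B), let $y_v=(\Sigma_{-j,-j})^{-1}v_{-j}$, extended by a zero in position $j$. Then $y_v^T\Sigma y_v\le1$, and $y_v^T\Sigma h=v^Th$ when $h_j=0$. Apply Lemma \ref{facts}(a) to the span of $y_v$ and $s$ coordinate vectors, with a union bound over $s$, the coordinates and the at most $(2p)^m$ vectors $v$. It follows that $Xy_v$ has the required properties. For (C), note that $r=X\omega/\sqrt t$ is a standard normal vector independent of the columns of $X$ other than the $j$th. So \eqref{feas} follows from normal and chi-square tail bounds and the same union bounds.

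We work on this event. Write $\hat\omega=\hat\omega_{\cdot j}$, $\hat t=\hat\omega_{jj}$ and $\hat r=X\hat\omega/\sqrt{\hat t}$. By construction, $t\le\hat t\le1$.

\smallskip\noindent\textbf{Step 2: Sparsification.} We use Maurey's sampling argument. Let $\sum_i|h_i|^q\le\rho'$ and let $s\ge\rho'\kappa^{q/2}\epsilon^{-q}$ be an integer. At most $s$ entries of $h$ exceed $\epsilon/\sqrt\kappa$ in absolute value. The remaining part $h'$ has $|h'|_1\le s\epsilon/\sqrt\kappa$. Replace $h'$ by the average of $s$ independent draws, each equal to $|h'|_1\operatorname{sign}(h_i')e_i$ with probability $|h_i'|/|h'|_1$. By (A), the resulting random vector $\tilde h$ satisfies
\begin{equation}\label{maurey}
|\tilde h|_0\le2s,\qquad \tilde\E\tilde h=h,\qquad \tilde\E|X\tilde h|_n\le|Xh|_n+\epsilon\sqrt{2s},
\end{equation}
where $\tilde\E$ is the expectation over the draws. Its support is contained in that of $h$.

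\smallskip\noindent\textbf{Step 3: Comparing $\hat t$ and $t$.} We aim to prove that
\begin{equation}\label{goal}
|\hat t-t|+\max_{v\in\mathcal V}|v^T(\hat\omega-\omega)|\lesssim\epsilon\sqrt m+b.
\end{equation}
If $\hat t\le b^2$, then $|\hat\omega-\omega|_2\le2b$ and \eqref{goal} holds. So let $\hat t>b^2$. Apply \eqref{maurey} to $h=\hat\omega/\sqrt{\hat t}$ with $s=\lceil b\hat t^{-q/2}\epsilon^{-2}\rceil$. Then $s\epsilon^2\le2b^{1-q}$ is small. Every vector $u$ satisfies $|u_j|=|\omega^T\Sigma u|\le\sqrt t\,|\Sigma^{1/2}u|_2$. By (A),
\[
\sqrt{\hat t}=\tilde\E\tilde h_j\le2\sqrt t\,\big(|\hat r|_n+\epsilon\sqrt{2s}\big)\le4\sqrt t.
\]
Thus $b^2/16\le t\le\hat t\le16t$.

\smallskip\noindent\textbf{Step 4: Bounding the error on $m$ coordinates.} Let $\gamma=\sqrt{t/\hat t}\le1$, and now put
\[
h=\omega/\sqrt t-\gamma\hat\omega/\sqrt{\hat t}.
\]
Then $h_j=0$, $Xh=r-\gamma\hat r$ and $\sum_i|h_i|^q\le2\rho t^{-q/2}$. Apply \eqref{maurey} with $s=\lceil2bt^{-q/2}\epsilon^{-2}\rceil$, and put $\eta=\epsilon\sqrt s$. Then $\eta^2\le4bt^{-q/2}\lesssim b^{1-q}$ is small. Averaging the second constraint in \eqref{feas} over $\tilde h$ gives
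\[
|\langle r,Xh\rangle_n|+|\langle\hat r,Xh\rangle_n|\lesssim\eta\,(|Xh|_n+\eta).
\]
The left side is at least $|Xh|_n^2$. Hence $|Xh|_n\lesssim\eta$, and the left side is $O(\eta^2)$. Next,
\[
|r|_n^2-\gamma^2|\hat r|_n^2=\langle r+\gamma\hat r,Xh\rangle_n,
\]
so the first constraint in \eqref{feas} yields $1-\gamma^2\lesssim\epsilon+\eta^2$. Averaging \eqref{dir} over $\tilde h$ and using the third constraint in \eqref{feas}, we obtain for $v\in\mathcal V$
\[
|v^Th|\lesssim|\langle a_v,r-\gamma\hat r\rangle_n|+(\eta+\epsilon\sqrt m)\eta\lesssim\epsilon\sqrt m+\eta^2.
\]
Finally, $\omega-\hat\omega=\sqrt t\,h-(1-\gamma^2)\hat\omega$, with $|\hat\omega|_2\le4\sqrt t$ and $\sqrt t\,\eta^2\le4b$. This proves \eqref{goal}.

\smallskip\noindent\textbf{Step 5: Bounding the whole column.} We have $\epsilon\le z$ and $b\le z\sqrt m$. By \eqref{goal}, the $m$ largest absolute entries of $\hat\omega-\omega$ sum to at most $Cmz\le2C\rho z^{1-q}$. The others are at most $Cz$ each, so by \eqref{lq} they sum to $O(\rho z^{1-q})$. A union bound over $j$ completes the proof. \qed

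\subsection{Proof of Theorem \ref{up2}}

The error of $\check\Omega$ is always at most $2$, so we may assume that $\epsilon$ is small. With probability at least $1-Cp^{-3}$, we have $\sigma_{ii}/2\le s_{ii}\le2\sigma_{ii}$ for all $i$. Then
\[
\|\Omega\|_2\le\min\{1,\kappa/\max_i\sigma_{ii}\}\le\bar\lambda,\qquad \bar\lambda\max_i\sigma_{ii}\le4\kappa.
\]
Thus $\Omega/\bar\lambda\in\mathcal H(\rho\bar\lambda^{-q},4\kappa)$, and Proposition \ref{col} applies to the rescaled second sample. Its bound has order
\[
\rho\epsilon^{1-q}+\rho^{(3-2q)/(2-q)}\kappa^{q(1-q)/(2-q)}\epsilon^{2-2q}.
\]
Replacing $\rho$ by $\rho\bar\lambda^{-q}$ and multiplying by $\bar\lambda$ changes the two terms by the factors $\bar\lambda^{1-q}$ and $\bar\lambda^{2(1-q)^2/(2-q)}$. Both are at most $1$. The final projection at most doubles the error in $\|\cdot\|_1$. By \eqref{RT}, $\|\check\Omega-\Omega\|_w\lesssim\psi$ with probability at least $1-Cp^{-3}$. The exceptional event contributes at most $Cp^{-3}\lesssim1/n\lesssim\psi^2$. \qed

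\end{document}
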